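\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\LARGE \bf Nonlinear Stabilization of Freeway Traffic Flow via Time-Gap Manipulation: Large Data, Bounded Inputs, and the Maximal Invariant Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Aw-Rascle-Zhang-type (ARZ-type) model of Bekiaris-Liberis and Delis for congested traffic, in which the control input is the time-gap of vehicles with Adaptive Cruise Control (ACC). The available stability theorems concern its linearization. We design an explicit static feedback law for the nonlinear model that respects prescribed bounds on the time-gap. For every Lipschitz initial profile with values in an explicit parallelogram, however steep, the closed-loop solution is global and shock-free. It converges to the equilibrium at any prescribed exponential rate, or in finite time. The parallelogram is maximal, in that its closure contains every compact convex region around the equilibrium that any bounded input can keep invariant. We also show that global stabilization is impossible. When all positive time-gaps are allowed, we determine exactly which initial profiles can be steered to the equilibrium, under a sharp condition on the inflow.
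\end{abstract}

\section{Introduction}
Stop-and-go waves are large, steep perturbations of congested traffic. A controller that is meant to remove them has to work far from equilibrium, where shocks may form, gaps may close, and actuators saturate. The aim of this paper is to provide such a controller when the actuator is the time-gap setting of ACC-equipped vehicles, and to determine the limits of this type of actuation.

For the ARZ model \cite{aw,zhang}, boundary controllers have been designed for the linearized dynamics \cite{yu} and, locally, around shock profiles \cite{cao}. General results for quasilinear hyperbolic systems, such as \cite{cvkb,cn}, require small data. Global results are available for other models: a second-order model with a constant backward wave speed, controlled through its inflow \cite{kbp}, and a scalar conservation law controlled through speed limits \cite{kp}. Invariance constraints for a first-order model are treated in \cite{chiri}.

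Time-gap control of an ARZ-type model was introduced by Bekiaris-Liberis and Delis \cite{bd}. Their main theorem states that a linear feedback law with an arbitrary gain $k>0$ makes the linearized system exponentially stable in the $C^1$ norm, with rate $k/2$. They leave the nonlinear design and analysis open. Qi, Mo, and Krstic \cite{qi} compensate an input delay, again for the linearized system, and a learning-based controller is evaluated in simulation in \cite{mo}. We are not aware of a stability theorem for the nonlinear model, or of one that accounts for bounds on the time-gap.

In this work we stabilize the nonlinear model with a bounded time-gap, with no restriction on the initial gradients (Theorem~\ref{thm1}). We prove that the region covered by the design is the largest convex one that can be kept invariant (Theorem~\ref{thm2}). For an unconstrained time-gap, we give a necessary and sufficient condition for stabilizability (Theorem~\ref{thm3}). The design uses the input to make both characteristic fields linearly degenerate. That this property prevents gradient blow-up is classical \cite{rs}, and so is the relation between invariant regions and wave curves \cite{ccs}.

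Section~\ref{sec:model} presents the model and Section~\ref{sec:design} the control law. The main results are stated in Section~\ref{sec:main} and evaluated for realistic parameters in Section~\ref{sec:example}. Section~\ref{sec:concl} lists what remains open. The proofs are given in the appendices.

{\em Notation:} We write $\|\cdot\|$ for the essential supremum norm and $\|f\|_{1,\infty}=\|f\|+\|f'\|$, which is the $C^1$ norm when $f\in C^1[0,D]$. The letter $C$ denotes a positive constant that may change from line to line.

\section{ARZ-Type Model with ACC}
\label{sec:model}
\subsection{Description of the model}
Let $\rho$ and $v$ be the density and speed on a stretch $[0,D]$, let $L$ be the effective vehicle length, and let $q>0$ be the constant inflow. A fraction $\alpha\in(0,1]$ of the vehicles have ACC, with time constant $\tau_{\rm acc}$ and time-gap $h_{\rm acc}(x,t)>0$. The others have time constant $\tau_{\rm m}$ and time-gap $h_{\rm m}$. We define
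\begin{gather}
\frac1\tau=\frac{\alpha}{\tau_{\rm acc}}+\frac{1-\alpha}{\tau_{\rm m}},\quad
\theta=\frac{\alpha\tau}{\tau_{\rm acc}},\quad u_0=\frac{1-\theta}{h_{\rm m}},\\
g=\frac1\rho-L,\quad G(v)=\frac vq-L,\quad u=u_0+\frac{\theta}{h_{\rm acc}}.\label{udef}
\end{gather}
Thus $g$ is the gap between vehicles and $u$ is the inverse of the mixed time-gap. The model of \cite{bd} is then
\begin{align}
g_t+vg_x&=(g+L)v_x,\label{s1}\\
v_t+\lambda v_x&=\frac{ug-v}{\tau},\qquad \lambda=v-u(g+L),\label{s2}\\
g(0,t)&=G(v(0,t)),\label{s3}\\
\tau v_t(D,t)&=(ug-v)(D,t).\label{s4}
\end{align}
Equation (\ref{s1}) is the conservation law $\rho_t+(\rho v)_x=0$, and (\ref{s3}) says that the flow at the inlet equals $q$. We regard $u$ as the input, since (\ref{udef}) gives $h_{\rm acc}=\theta/(u-u_0)$.

\subsection{Admissible solutions}
An {\em initial condition} is a pair $(g_0,v_0)$ of positive Lipschitz functions on $[0,D]$ with $g_0(0)=G(v_0(0))$. A solution is {\em admissible} if, on every bounded time interval,
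\begin{itemize}
\item $g$ and $v$ are positive and Lipschitz, and (\ref{s1})--(\ref{s4}) hold almost everywhere (a.e.);
\item $u$ is continuous, apart from jumps at finitely many switching instants;
\item traffic is congested, that is, $\lambda<0$.
\end{itemize}
It is {\em global} if it is defined for all $t\ge0$. We call the integral curves of $\dot x=v$ {\em vehicle paths} and those of $\dot x=\lambda$ {\em characteristics}.

\subsection{Equilibria and operating region}
A constant input $\bar u>q$ gives the uniform equilibrium
\begin{equation}
\bar v=\frac{qL\bar u}{\bar u-q},\qquad \bar g=G(\bar v),\qquad \bar\rho=\frac{q}{\bar v},
\end{equation}
which is the target. Bounds $h_{\min}\le h_{\rm acc}\le h_{\max}$ correspond to bounds $u_-\le u\le u_+$. Except in Section~\ref{sec:exact}, we assume that
\begin{equation}
q<u_-<\bar u<u_+<\infty .\label{ass}
\end{equation}
The extreme inputs have the equilibrium speeds $v_\pm=qLu_\mp/(u_\mp-q)$, and we set $g_+=G(v_+)=v_+/u_-$. The operating region is the open parallelogram
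\begin{equation}
\begin{split}
P=\{(g,v):\ &v_-<v<v_+,\\
&0<u_+g-v<u_+g_+-v_+\}.
\end{split}\label{P}
\end{equation}
Note that $v_-<v<v_+$ is equivalent to $u_-G(v)<v<u_+G(v)$, and that $v_->qL$.

In \cite{bd} it is assumed that $h_{\min}\le h_{\rm m}\le h_{\max}$ and $qh_{\max}<v_{\rm f}h_{\min}/(L+v_{\rm f}h_{\min})$, where $v_{\rm f}$ is the free-flow speed. These assumptions give $q<1/h_{\max}\le u_-\le 1/h_{\min}$, and hence $g_+=qL/(u_--q)<v_{\rm f}h_{\min}$ and $v_+<v_{\rm f}$. So $P$ lies within the range of densities and speeds for which the model is intended.

\section{Control Design for the Nonlinear System}
\label{sec:design}
\subsection{A quantity that no input can change}
Define
\begin{equation}
\xi(x,t)=\int_0^x(1-L\rho(y,t))\,dy+qLt,\qquad Z=\tau v+\xi .\label{Z}
\end{equation}
The integral is the empty road length between the inlet and $x$. The next lemma is proved in Appendix A. It says that the anticipated position $x+\tau v$ evolves as in Newell's car-following model \cite{newell}.

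\begin{lemma}\label{lem1}
For every admissible solution, $Z$ is constant along every characteristic $x(t)$. Moreover, along this curve,
\begin{equation}
\frac{d\xi}{dt}=-\tau\frac{dv}{dt}=v-ug,\qquad \frac{d}{dt}\int_0^{x(t)}\rho\,dy=q-u.\label{char}
\end{equation}
\end{lemma}

Suppose that we choose $u$ so that $v-ug$ equals a function $w(t)$ of time only. By (\ref{char}), all characteristics then move at the same speed in the coordinate $\xi$, so they cannot cross. The speed profile is carried out of the domain without distortion, while $\tau v_t(D,t)=-w(t)$. It remains to use $w$ to regulate the outlet speed, and to respect the bounds on $u$.

\subsection{Control law}
We introduce the margins
\begin{equation}
\begin{aligned}
m_1&=u_+g-v,& m_3&=u_+G(v)-v,\\
m_2&=v-u_-g,& m_4&=v-u_-G(v),
\end{aligned}
\end{equation}
and $m(g,v)=\min_jm_j$. Let $\tilde v_D(t)=v(D,t)-\bar v$, let $k>0$, and let $\beta\in\{1,\frac12\}$. The control law is
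\begin{align}
u&=\begin{cases}\dfrac{v-w}{g},& v\ge u_-g,\\[2mm] \dfrac{v_+-v}{g_+-g},& v<u_-g,\end{cases}\label{law}\\
w&=\operatorname{sgn}(\tilde v_D)\min\{\tau k|\tilde v_D|^\beta,\,M\},\label{w}\\
M&=\max\Big\{0,\ \min\Big\{\frac{qL}{2},\ \min_{x\in[0,D]}m(g,v)\Big\}\Big\}.\label{M}
\end{align}
It uses the local gap and speed, together with one scalar $w(t)$ that is common to all vehicles. No derivative of the state is measured. Near the equilibrium and for $\beta=1$, it sets the mixed time-gap to $g/(v-\tau k\tilde v_D)$.

For a profile with values in $P$, the input is continuous, because $w=0$ as soon as $v\le u_-g$ somewhere. It also satisfies $u_-\le u\le u_+$. In the first branch of (\ref{law}) this follows from $|w|\le\min\{m_1,m_2\}$, and in the second from $v<u_-g$ and the last inequality in (\ref{P}). Finally, $\lambda=(v-ug)-Lu\le qL/2-Lu_-<0$.

\section{Stability and Optimality Analyses}
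\label{sec:main}
\subsection{Stability of the nonlinear closed-loop system}
Let $\Xi(t)=\|\rho(t)-\bar\rho\|_{1,\infty}+\|v(t)-\bar v\|_{1,\infty}$. The proof of our main result is given in Appendices B and C.

\begin{theorem}\label{thm1}
Consider system (\ref{s1})--(\ref{s4}) under the control law (\ref{law})--(\ref{M}). For every initial condition with values in $P$ there is a unique global admissible solution with values in $P$. It satisfies $h_{\min}\le h_{\rm acc}\le h_{\max}$, and its speed is independent of $x$ for $t\ge D/v_-+2D/(qL)$.

Moreover, for every compact $K\subset P$ and every $B>0$ there are constants $\mu$ and $T_*$ such that, for all initial conditions with values in $K$ and $\Xi(0)\le B$, the following hold.
\begin{enumerate}
\item[(a)] If $\beta=1$, then
\begin{equation}
\Xi(t)\le\mu\,\Xi(0)\,e^{-kt},\qquad t\ge0.\label{est}
\end{equation}
\item[(b)] If $\beta=\frac12$, then $\Xi(t)\le\mu\,\Xi(0)^{1/2}$ for $t\ge0$, and $\Xi(t)=0$ for $t\ge T_*$.
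\item[(c)] If the initial condition is $C^1$, satisfies the first-order compatibility conditions, and has $v_0>u_-g_0$ on $[0,D]$, then the solution is $C^1$.
\end{enumerate}
\end{theorem}

The control law does not depend on $K$ or $B$. Since $\bar v>u_-\bar g$, parts (a) and (c) contain the nonlinear counterpart of the $C^1$ estimate in \cite[Theorem 1]{bd}. The mechanism is different, however. In \cite{bd}, speed perturbations are damped as they travel upstream, whereas here they are expelled in finite time.

\subsection{Maximality of the operating region}
We call a set $K\subset(0,\infty)^2$ {\em controlled invariant} if every initial condition with values in $K$ has a global admissible solution with values in $K$ and $u_-\le u\le u_+$. The input may depend on the initial condition in any way. By Theorem~\ref{thm1}, $P$ is controlled invariant. The converse is proved in Appendix D.

\begin{theorem}\label{thm2}
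Every compact, convex, controlled invariant set that contains $(\bar g,\bar v)$ lies in the closure of $P$.
\end{theorem}

The map $(g,v)\mapsto(\rho,\rho v)$ is projective, so convexity may equally be understood in the flow-density plane.

\subsection{The exact set of stabilizable initial conditions}
\label{sec:exact}
One might hope to stabilize every initial condition, at least when $h_{\rm acc}$ may take any positive value, that is, when $u$ ranges over $(u_0,\infty)$. The next result, proved in Appendix E, shows that this is impossible and identifies the obstruction. Here $\rho_0=1/(g_0+L)$ and $\bar u>\max\{q,u_0\}$, and no upper limit is placed on the speed.

\begin{theorem}\label{thm3}
(a) Let $q<u_+\le\infty$ and $L_+=L/(1-q/u_+)$. If an initial condition has a global admissible solution with $u\le u_+$, then
\begin{equation}
v_0(x)+\frac1\tau\int_0^x(1-L_+\rho_0)\,dy>qL,\quad x\in[0,D].\label{Nplus}
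\end{equation}

(b) Suppose that all $h_{\rm acc}>0$ are allowed and that $u_0\le q$. An initial condition can be steered to the equilibrium in finite time, along an admissible solution, if and only if
\begin{equation}
v_0(x)+\frac1\tau\int_0^x(1-L\rho_0)\,dy>qL,\quad x\in[0,D].\label{N}
\end{equation}
If (\ref{N}) fails, there is no global admissible solution at all.

(c) If $u_0>q$, there are initial conditions satisfying (\ref{N}) from which no admissible solution converges to the equilibrium.
\end{theorem}

Thus (\ref{N}) characterizes stabilizability precisely when $u_0\le q$, which includes fully automated traffic. Part (a) also shows that the speed limit $v_-$ in Theorem~\ref{thm1} cannot be lowered on long stretches, even if invariance is not required. Indeed, $L_+=v_-/q$, so a uniform profile with flow $q$ and speed $v<v_-$ violates (\ref{Nplus}) as soon as $D\ge\tau v(v-qL)/(v_--v)$.

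\section{Numerical Example}
\label{sec:example}
We take the parameters of \cite{bd}: $q=1200$ veh/h, $L=5$ m, $\alpha=0.15$, $\tau_{\rm acc}=2$ s, $\tau_{\rm m}=60$ s, $h_{\rm m}=1$ s, and $h_{\rm acc}\in[0.8,2.2]$ s. Then $u_-\approx0.541$ s$^{-1}$, $u_+\approx1.210$ s$^{-1}$, $v_-\approx8.3$ km/h, and $v_+\approx15.6$ km/h. Theorem~\ref{thm1} applies, for instance, to every Lipschitz profile with flow $q$ and density between $77$ and $144$ veh/km. This includes the initial condition simulated in \cite{bd}. Since $u_0\approx0.159$ s$^{-1}$ is less than $q\approx0.333$ s$^{-1}$, Theorem~\ref{thm3}(b) applies as well.

\section{Conclusions and Future Work}
\label{sec:concl}
A static feedback law with a bounded time-gap stabilizes the nonlinear model, at any exponential rate or in finite time, on the largest convex region that can be kept invariant. With an unconstrained time-gap and $u_0\le q$, the stabilizable initial conditions are exactly those that satisfy (\ref{N}).

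For a bounded time-gap we have not characterized all stabilizable initial conditions. Theorem~\ref{thm2} concerns invariance, and it does not exclude that profiles outside $P$ can be stabilized. The exact set is also unknown for $u_0>q$. Input delays and ring roads are further topics for a nonlinear analysis.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A: Proof of Lemma \ref{lem1}}
We use the following fact throughout. Let $\phi$ be Lipschitz, let $c$ and $f$ be continuous, and suppose that $\phi_t+c\phi_x\ge f$ a.e.\ in an open set. Then $\frac{d}{dt}\phi\ge f$ along every integral curve of $\dot x=c$ in that set. To see this, mollify $\phi$ at scale $\varepsilon$. The inequality then holds pointwise, up to an error that is controlled by the Lipschitz constant of $\phi$ and the moduli of continuity of $c$ and $f$. Integrate along the curve and let $\varepsilon\to0$.

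Conservation of vehicles and (\ref{s3}) give $\xi_x=g\rho$ and $\xi_t=L\rho v$. Hence $\xi_t+\lambda\xi_x=v-ug$, and (\ref{s2}) yields $Z_t+\lambda Z_x=0$ a.e. This proves all the claims except the last identity in (\ref{char}), whose left-hand side equals $q-\rho v+\rho\lambda=q-u$.

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B: Solution for a Prescribed $w$}
Fix an initial condition and let $\Gamma=\xi(D,0)$. Define $V$ on $[0,\infty)$ by $V(\xi(x,0))=v_0(x)$ and by $V=v_0(D)$ on $[\Gamma,\infty)$. For a continuous function $w$ of bounded variation on $[0,T]$, set
\begin{gather*}
W(t)=\int_0^tw\,ds,\qquad a(t)=qLt-W(t),\\
b(\eta,t)=V(\eta)-W(t)/\tau-w(t).
\end{gather*}
We assume that, for some $c>0$, all $t\in[0,T]$, and all $\eta\ge a(t)$,
\begin{equation}
\begin{gathered}
\dot a\ge c,\qquad b\ge c,\qquad V(\eta)-W/\tau\ge c,\\
V(a)-W/\tau\ge qL+c .
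\end{gathered}\label{H}
\end{equation}

\begin{lemma}\label{lem2}
Under (\ref{H}), equations (\ref{s1})--(\ref{s3}) with $u=(v-w)/g$ have a positive Lipschitz solution such that, with $\eta=\xi-W$,
\begin{equation}
v=V(\eta)-W/\tau,\qquad g_t+vg_x=V'(\eta)\,g.\label{expl}
\end{equation}
If $\lambda<0$, it also satisfies (\ref{s4}) and is the only admissible solution. It is $C^1$ if the initial condition is $C^1$ and first-order compatible. The solutions for two functions $w_1,w_2$ satisfy
\begin{multline}
|g_1(x_1,t)-g_2(x_2,t)|+|v_1(x_1,t)-v_2(x_2,t)|\\
\le C\Big(E|x_1-x_2|+\int_0^t|w_1-w_2|\,ds\Big),\label{two}
\end{multline}
where $E=\|g_0'\|+\|v_0'\|+\|w_1\|+\|w_2\|$. The constant $C$, and the Lipschitz constants in $t$, depend only on the model parameters, $T$, $c$, and upper bounds for $\|g_0\|_{1,\infty}$, $\|1/g_0\|$, $\|v_0\|_{1,\infty}$, $\|w_i\|$, and the total variation of $w_i$.
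\end{lemma}

\begin{IEEEproof}
{\em Construction.} We work in the region $\eta\ge a(t)$ of the $(\eta,t)$ plane, and define $v$ by (\ref{expl}). The backward trajectory $\eta(s)$ of $\dot\eta=b$ from a point $(\eta,t)$ ends at some time $s_0$, either on $\{t=0\}$ or on the inlet $\{\eta=a\}$. It meets the inlet transversally, because $b-\dot a=v-qL\ge c$ there. Let $g_{\rm in}$ be the value prescribed at the endpoint, namely $g_0$ (extended as a constant) or $G(v)$. These two prescriptions agree at the corner $(0,0)$. Define
\begin{equation}
\ln\frac{g(\eta,t)}{g_{\rm in}}=\int_{s_0}^tV'(\eta(s))\,ds=\int_{s_0}^t\frac{dV(\eta(s))}{b(\eta(s),s)}.\label{gdef}
\end{equation}
Then $g$ and $1/g$ are bounded.

{\em Estimates.} Take two functions $w_i$ and two points $(\eta_i,t)$. Let $I=\int_0^t|w_1-w_2|\,ds$ and $\delta=|\eta_1-\eta_2|+I$. Since $g$ is bounded and Lipschitz bounds are local, we may assume that $\delta$ is small. By Gronwall's inequality, the two trajectories stay within $C\delta$ of each other. By transversality, so do their endpoints. Hence the two values of $\ln g_{\rm in}$ differ by at most $C(E\delta+I)$, and the times at which only one trajectory is defined contribute at most $CE\delta$ to (\ref{gdef}).

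On the common time interval, let $V_i$ and $b_i$ be the values along the $i$th trajectory. The difference of the integrals in (\ref{gdef}) is
\begin{equation}
\int\Big(\frac1{b_1}-\frac1{b_2}\Big)dV_1+\int\frac{d(V_1-V_2)}{b_2}.\label{split}
\end{equation}
The first term is at most $CE\delta$, because $|dV_1|\le CE\,ds$ and $\int|b_1-b_2|\,ds\le C\delta$. So is the second, after an integration by parts, because $|V_1-V_2|\le CE\delta$ and $1/b_2$ has bounded variation. Thus $|g_1-g_2|\le C(E|\eta_1-\eta_2|+I)$, and the same bound clearly holds for $v$. It follows that $g$ is Lipschitz and that $g_t+bg_\eta=V'g$, that is, $(1/g)_t+(b/g)_\eta=0$.

{\em Return to $x$.} Put $x(\eta,t)=\int_{a(t)}^\eta(1+L/g)\,d\eta'$. The last identity, together with $b-\dot a=qg$ at the inlet, gives
\[
x_t=w-Lb/g=\lambda,\qquad x_t+bx_\eta=v.
\]
So the lines $\eta={\rm const}$ are characteristics, the trajectories are vehicle paths, and $\eta=\xi-W$. Equations (\ref{s1})--(\ref{s3}) and (\ref{expl}) follow. Since $x_\eta\ge1$ and the two maps $x(\cdot,t)$ differ by at most $CI$, we obtain (\ref{two}). If $\lambda<0$, then $\eta(D,t)$ increases from $\Gamma$. Hence $v(D,t)=v_0(D)-W/\tau$, which is (\ref{s4}).

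{\em Uniqueness.} For any admissible solution with $u=(v-w)/g$, Lemma~\ref{lem1} shows that $\xi-W$ and $\tau v+W$ are constant along characteristics. By (\ref{s4}), $\tau v+W$ is also constant along the outlet. This forces the formula for $v$. Then $g$ solves the same linear transport problem as above.

{\em Regularity.} For $C^1$ compatible data we have $v_0'(D)=0$, so $V\in C^1$. Apply (\ref{split}) to difference quotients in $\eta$, and use $\partial\eta(s)/\partial\eta=g(\eta(s),s)/g(\eta,t)$. Away from the trajectory through the corner, this gives
\[
g_\eta=\frac{gV'}{b}-\int_{s_0}^t\frac{gV'}{b^2}\,d\Big(\frac W\tau+w\Big)+S,
\]
where $S$ depends only on the endpoint of the trajectory and is continuous on each of the two parts of the boundary. A jump of $g_\eta$ across the corner trajectory is therefore constant along it. It vanishes at the corner by compatibility. Hence $g_\eta$ and $g_t=V'g-bg_\eta$ are continuous.
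\end{IEEEproof}

\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}
\section*{Appendix C: Proof of Theorem \ref{thm1}}
A dot denotes the derivative along vehicle paths. Constants depend only on the model and control parameters, $K$, and $B$. For any closed-loop solution with values in $P$,
\[
\dot m_2=(u-u_-)(g+L)v_x+(ug-v)/\tau .
\]
In both branches of (\ref{law}), $u-u_-$ and $ug-v$ are $O(|m_2|)$. Hence each vehicle keeps the sign of its $m_2$. Entering vehicles have $m_2=m_4>0$, and every vehicle leaves within the time $T_0=D/v_-$. Let $t_1\le T_0$ be the time at which the last vehicle with $m_2\le0$ leaves, with $t_1=0$ if there is none. Then $w=0$ for $t<t_1$, and $m_2\ge0$ for $t\ge t_1$. We construct the solution, and prove its uniqueness, in these two phases.

\subsubsection*{Step 1 (the system with $w=0$)}
Define
\[
\kappa=g+\frac{v_+-v}{u},\qquad \ell=g-\frac vu,\qquad p=\kappa+\ell .
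\]
If $v\ge u_-g$, then $\ell=0$ and $\kappa=v_+g/v\le g_+$. Otherwise $\kappa=g_+$ and $\ell>0$. Therefore
\[
\kappa=\min\{p,g_+\},\quad \ell=\max\{p-g_+,0\},\quad u=\frac{v_+}{\kappa-\ell}.
\]
The map $(g,v)\mapsto(p,v)$ is locally bi-Lipschitz from $P$ onto the rectangle $(v_+/u_+,\,2g_+-v_+/u_+)\times(v_-,v_+)$. Differentiate $v_+g=\ell(v_+-v)+\kappa v$ and use $\dot v=u\dot g+u\ell/\tau$. This gives $(v_+-v)\dot\ell+v\dot\kappa=-v_+\ell/\tau$. The system is thus equivalent to the diagonal one
\begin{equation}
p_t+vp_x=-\frac{v_+\ell}{\tau(v_+-v)},\qquad v_t+\lambda v_x=\frac{u\ell}{\tau},\label{diag}
\end{equation}
with $\lambda=-u(\ell+L)$, with $p=v_+G(v)/v$ at the inlet, and with $\tau v_t=u\ell$ at the outlet.

All coefficients are locally Lipschitz in $(p,v)$, and $v>v_-$, $\lambda\le-Lu_-$. Local existence and uniqueness follow by the usual iteration. Freeze the speeds and sources at a Lipschitz pair, solve the linear problem for $v$, and then solve the one for $p$. Integration along the two families of curves shows that, for small $T$, this map preserves a ball of Lipschitz functions whose radius depends only on the data. It also has Lipschitz constant $O(T)$ in the supremum norm.

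We now derive a priori bounds. By (\ref{diag}), $\kappa$ is constant and $\ell$ is nonincreasing along vehicle paths, $\ell=0$ for entering vehicles, and $v\ge\min v_0$. Since $\dot\kappa=0$ and $\rho\dot g=v_x$, there is a $C^1$ function $\chi$ with
\[
\chi_x=\rho(\kappa-g),\qquad \chi_t+v\chi_x=v_+-v .
\]
We have $\chi_x=\rho(v_+-v)/u>0$ and $\chi_t+\lambda\chi_x=0$. By Lemma~\ref{lem1}, $Z=F(\chi)$ for a Lipschitz function $F$. Put $r=1-g/\kappa>0$. The identity $Z_x=F'\chi_x$ becomes
\begin{equation}
-\frac{\tau(g+L)v_x}{\kappa}=\tau\dot r=1-(1+F'(\chi))\,r .\label{r}
\end{equation}
On the values that $\chi$ takes at $t=0$, the data bound $|F'|$. Every other value is taken at the outlet. There, (\ref{s4}) gives $Z_t=-\lambda g\rho$, while $\chi_t=-\lambda\rho\kappa r$. Hence
\begin{equation}
1+F'(\chi(D,t))=1/r(D,t).\label{Fout}
\end{equation}

Choose $r_0>0$ such that $r\ge r_0$ and $1+F'\le1/r_0$ at $t=0$. Suppose that the minimum $r_*$ of $r$ on some rectangle $[0,D]\times[0,T]$ is less than $r_0$. By (\ref{Fout}), $1+F'\le1/r_*$ on this rectangle, so (\ref{r}) gives $\tau\dot r\ge-(r-r_*)/r_*$. Hence $r>r_*$ on the paths of all vehicles present at $t=0$.

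On the remaining paths $\ell=0$. There $r=1-v/v_+$, and $v$ is constant along characteristics and along the outlet. Tracing these curves backward, we see that every such value of $r$ is also taken on the path that starts at $(0,0)$. So the value $r_*$ is not attained, a contradiction. Thus $r\ge r_0$.

Consequently $v_+-v=u\kappa r\ge v_+r_0$, and $(p,v)$ stays in a compact subset of the rectangle. By (\ref{Fout}) and (\ref{r}), $F'$ and $v_x$ are bounded, and hence so is $v_t$. The first equation in (\ref{diag}) then has a Lipschitz speed, source, and boundary value, so the Lipschitz constant of $p$ grows at most exponentially. The solution therefore exists on $[0,T_0]$, and we use it on $[0,t_1]$. There it takes values in a fixed compact subset of $P$ and satisfies $\Xi(t)\le C$.

If $t_1>0$, then $v_0\le u_-g_0$ somewhere, so $\Xi(0)\ge1/C$ and $\Xi(t)\le C\,\Xi(0)$ on $[0,t_1]$. It now suffices to prove the theorem when $t_1=0$, with $m_2\ge0$ initially.

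\subsubsection*{Step 2 (local solution in the second phase)}
Let $w^0$ be the value of (\ref{w}) at $t=0$. Consider the functions $w$ on $[0,T]$ with $w(0)=w^0$ and Lipschitz constant at most $A$. At $t=0$ we have $v>v_->qL$, $v-w^0\ge u_-g$, and $|w^0|\le qL/2$. So (\ref{H}) holds if $T$ and $AT$ are small, and the constants in Lemma~\ref{lem2} are then independent of $A$.

Let $\Phi[w]$ be the right-hand side of (\ref{w}), evaluated on the solution given by Lemma~\ref{lem2}. This right-hand side is a locally Lipschitz function of the state in the supremum norm, provided that $\beta=1$ or $\tilde v_D\ne0$. Thus $\Phi[w]$ has a Lipschitz constant that does not depend on $A$, and we take $A$ equal to it. By (\ref{two}), $\Phi$ is a contraction for small $T$. Its fixed point preserves $m_2\ge0$, by (\ref{marg}) below, so it gives an admissible closed-loop solution.

Any closed-loop solution satisfies
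\begin{equation}
\tau\frac{d}{dt}|\tilde v_D|=-|w|=-\min\{\tau k|\tilde v_D|^\beta,M\}.\label{vD}
\end{equation}
Hence $|\tilde v_D|^\beta$ and $w$ are Lipschitz, and uniqueness follows from (\ref{two}) and Gronwall's inequality. In the excluded case $\tilde v_D=0$, relation (\ref{vD}) forces $w\equiv0$ from then on, and Lemma~\ref{lem2} applies directly.

\subsubsection*{Step 3 (global existence)}
By (\ref{expl}),
\begin{equation}
\dot m_1=(m_1+w)V'+\frac w\tau,\quad \dot m_2=(m_2-w)V'-\frac w\tau .\label{marg}
\end{equation}
Along characteristics and along the outlet, $m_3$ and $m_4$ change at rates that are constant multiples of $w$. Since $|w|\le\max\{m_j,0\}$, each margin changes at a rate of at most $C|m_j|$ along the corresponding curves. At the inlet, $m_1=m_3$ and $m_2=m_4$. It follows that the minima over $x$ of $m_1$, $m_3$, and $m_4$ are bounded below by $e^{-Ct}/C$, that $m_2\ge0$, and that
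\begin{equation}
M(t)\ge e^{-C(t-s)}M(s),\qquad t\ge s.\label{Mdec}
\end{equation}
On bounded time intervals the state thus stays in a compact subset of $P$, and (\ref{H}) holds uniformly.

By (\ref{Mdec}), $e^{Ct}M$ is nondecreasing, and $M\le qL/2$. Also, $\tilde v_D$ is monotone and does not change sign. So the variation of $w$ is bounded on bounded intervals, and by Lemma~\ref{lem2} so is the Lipschitz constant of the solution. The solution can therefore be continued for all time. Part (c) follows from Lemma~\ref{lem2}, since $t_1=0$ under its hypotheses.

\subsubsection*{Step 4 (convergence)}
We have $a(t)\ge qLt/2$ and $\Gamma\le D$. By (\ref{expl}), $v(x,t)=v(D,t)$ for $t\ge T_1=2D/(qL)$, and from then on each vehicle keeps its gap. Hence, for $t\ge T_2=T_1+T_0$,
\begin{equation}
g(x,t)=G(v(D,s)),\label{late}
\end{equation}
where $s=s(x,t)\in[t-T_0,t]$ is the time at which the vehicle entered, and $|s_x|\le1/v_-$.

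Let $m_0>0$ be the minimum of $m(G(v),v)$ for $v$ between $v(D,0)$ and $\bar v$. For $t\ge T_2$, relations (\ref{vD}), (\ref{Mdec}), and (\ref{late}) give
\[
\min_xm\ge m_0-\frac{u_+}{q\tau}\int_{t-T_0}^tM\,ds\ge m_0-CM(t).
\]
Therefore $M(t)\ge M_*=\min\{qL/2,\,m_0/(1+C)\}$.

By (\ref{vD}), the set of times $t\ge T_2$ at which $M<\tau k|\tilde v_D|^\beta$ has measure at most $\tau(v_+-v_-)/M_*$. At all other times $t\ge T_2$ we have $\frac d{dt}|\tilde v_D|=-k|\tilde v_D|^\beta$. For $\beta=1$ this gives $|\tilde v_D(t)|\le Ce^{-kt}|\tilde v_D(0)|$. For $\beta=\frac12$ it gives $\tilde v_D(t)=0$ for $t\ge C$.

For $t\ge T_2$, relation (\ref{late}) gives $|g-\bar g|=|\tilde v_D(s)|/q$ and $|g_x|\le k|\tilde v_D(s)|^\beta/(qv_-)$. Thus
\[
\Xi(t)\le C|\tilde v_D(t-T_0)|^\beta,\qquad t\ge T_2 .
\]
For $t\le T_2$, estimate (\ref{two}) with $w_1=w_2$ gives $\|g_x\|+\|v_x\|\le CE\le C\,\Xi(0)^\beta$. Together with $|\tilde v_D(t)|\le\Xi(0)$ and (\ref{s3}), this yields $\Xi(t)\le C\,\Xi(0)^\beta$. Parts (a) and (b) follow.

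\setcounter{equation}{0}
\renewcommand{\theequation}{D.\arabic{equation}}
\section*{Appendix D: Proof of Theorem \ref{thm2}}
Let $K$ be such a set, and let $v_{\rm b}$ and $v_{\rm t}$ be the least and greatest speeds in $K$. We use piecewise linear initial conditions that equal $(\bar g,\bar v)$ at $x=0$. They take values in $K$ by convexity. For solutions with values in $K$, relation (\ref{char}) shows that $v$ changes at a bounded rate along characteristics.

\subsubsection*{Step 1 (outlet)}
Place a point $(g,v_{\rm b})\in K$ at $x=D$. Invariance requires $v_t(D,0^+)\ge0$ in (\ref{s4}). The same argument, with the opposite sign, applies to $v_{\rm t}$. Hence
\begin{equation}
(g,v_{\rm b})\in K\Rightarrow v_{\rm b}\le u_+g,\quad (g,v_{\rm t})\in K\Rightarrow v_{\rm t}\ge u_-g.\label{edge}
\end{equation}

\subsubsection*{Step 2 (inlet)}
Take an initial condition with $v_0(\varepsilon)=v_{\rm b}$. By (\ref{char}), a characteristic from $(\varepsilon,0)$ reaches the inlet within the time $\varepsilon/(L(u_--q))$, and it arrives with $v=v_{\rm b}+O(\varepsilon)$. By (\ref{s3}) and the closedness of $K$, we get $(G(v_{\rm b}),v_{\rm b})\in K$. Then (\ref{edge}) gives $v_{\rm b}\ge v_-$. In the same way, $v_{\rm t}\le v_+$.

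\subsubsection*{Step 3 (steep fronts)}
Let $\omega=u_+g-v$. Using $\tau v_x=Z_x-g\rho$ in (\ref{s1}) and (\ref{s2}), we obtain
\begin{equation}
\tau(\omega_t+v\omega_x)+\omega=(u_+-u)(g+L)Z_x .\label{om}
\end{equation}
Fix $(g_*,v_*)\in K$ and write $\omega_*=u_+g_*-v_*$.

We first show that $\omega_*\ge0$. By (\ref{edge}) we may assume that $v_*>v_{\rm b}$. Let the initial condition pass linearly from $(g_*,v_*)$ at $D/2$ to a point of $K$ with speed $v_{\rm b}$ at $D/2+\varepsilon$. For small $\varepsilon$, $Z(\cdot,0)$ is decreasing on this layer.

Draw a characteristic from each end of the layer. From any point between them, a backward characteristic can be continued to the layer. Two such curves either keep their order or meet, and in the latter case they carry the same value of $Z$. Hence $Z_x\le0$ between the two characteristics.

The quantity $\int_0^x\rho\,dy-qt$ is constant along vehicle paths and decreases at the rate $u$ along characteristics. So the vehicle that starts at $D/2$ stays between the two characteristics until it meets the right one, at a time not exceeding $\varepsilon/(Lu_-)$. At that time $v=v_{\rm b}+O(\varepsilon)$, and (\ref{om}) gives $\omega\le\omega_*+O(\varepsilon)$. Letting $\varepsilon\to0$, we find a point $(g,v_{\rm b})\in K$ with $u_+g-v_{\rm b}\le\omega_*$. By (\ref{edge}), $\omega_*\ge0$.

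For the upper bound, if $v_*<v_{\rm t}$, repeat the argument with a layer that ends at the speed $v_{\rm t}$. Now $Z_x\ge0$, and we find a point $(g,v_{\rm t})\in K$ with $u_+g-v_{\rm t}\ge\omega_*$. If $v_*=v_{\rm t}$, we take $(g_*,v_*)$ itself. By (\ref{edge}) and Step 2,
\[
\omega_*\le\Big(\frac{u_+}{u_-}-1\Big)v_{\rm t}\le\Big(\frac{u_+}{u_-}-1\Big)v_+=u_+g_+-v_+ .
\]
Thus $(g_*,v_*)$ lies in the closure of $P$.

\setcounter{equation}{0}
\renewcommand{\theequation}{E.\arabic{equation}}
\section*{Appendix E: Proof of Theorem \ref{thm3}}
\subsubsection*{Part (a)}
Follow a characteristic from $(x,0)$. It moves upstream, and along it $\tau v=Z(x,0)-\xi\le Z(x,0)-qLt$. Since $v>0$, it must reach the inlet at some finite time $t_*$. There $g>0$ and (\ref{s3}) give $v>qL$, so
\[
Z(x,0)-qLt_*>\tau qL .
\]
By (\ref{char}), $t_*\ge(u_+-q)^{-1}\int_0^x\rho_0\,dy$. Substituting this bound gives (\ref{Nplus}).

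\subsubsection*{Part (b)}
Necessity and the last claim follow from (a) with $u_+=\infty$. For sufficiency, use the notation of Appendix B. Condition (\ref{N}) says that $\min_{\eta\ge0}(V(\eta)+\eta/\tau)>qL$. Set
\begin{gather*}
g_1=\max\{\|g_0\|,\ (\|v_0\|+\Gamma/\tau)/q\},\\
\Lambda=\Gamma+\tau q(2g_1+L),
\end{gather*}
and apply $u=(v-w)/g$ with $w\equiv-\Lambda/\varepsilon$ on $[0,\varepsilon]$. The inlet speed is $V(a)+a/\tau-qLt/\tau$, which exceeds $qL$ for small $\varepsilon$. The other conditions in (\ref{H}) are immediate, and $\lambda=w-Lu<0$. So Lemma~\ref{lem2} applies. By (\ref{gdef}), $g$ is bounded independently of $\varepsilon$. We can thus choose $\varepsilon$ so small that $u>u_0$ and $e^{\varepsilon\|V'\|}\le2$.

Since $a(\varepsilon)\ge\Gamma$, the speed at time $\varepsilon$ is uniform. It equals $v_1=v_0(D)+\Lambda/\tau>q(2g_1+L)$. Vehicles that were present initially, or that entered while $a<\Gamma$, have $g\le2g_1$. Vehicles that entered later have kept their entry gap, which is less than $v_1/q$. Therefore $v_1>qL$ and $v_1>qg$ on $[0,D]$.

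Now choose $u_->q$ close to $q$, and $u_+$ large. Then (\ref{ass}) holds, and the profile at time $\varepsilon$ takes values in the corresponding set $P$. Since $u_->q\ge u_0$, all inputs in $[u_-,u_+]$ are available. Theorem~\ref{thm1}(b) steers this profile to the equilibrium in finite time.

\subsubsection*{Part (c)}
Let $y=v(D,t)$, let $\varphi=(\rho v)(D,t)$ be the outflow, and let $N=\int_0^D\rho\,dx$. Then $N'=q-\varphi$, and (\ref{s4}) gives $\tau y'\ge u_0(y/\varphi-L)-y$. Since $1/\varphi+\varphi/q^2\ge2/q$,
\[
\frac{d}{dt}\Big(\tau\ln y-\frac{u_0N}{q^2}\Big)\ge\frac{u_0}{q}-1-\frac{u_0L}{y}.
\]
The right-hand side is nonnegative when $y\ge y_*=qLu_0/(u_0-q)$, and $y_*>\bar v$ because $\bar u>u_0$. As $N\ge0$, it follows that $y>y_*$ for all time whenever $\tau\ln(y(0)/y_*)>u_0N(0)/q^2$. A uniform profile with flow $q$ has $N(0)=qD/y(0)$. For large $y(0)$ it satisfies both this inequality and (\ref{N}), which completes the proof.

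\end{document}
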